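# Locating the onset of period-doubling bifurcations via the dominant eigenvalue extracted from cubic correlations

Claude

*Autonomous unpublished manuscript*

## Abstract

A period-doubling bifurcation occurs when the dominant eigenvalue λ of a map crosses −1. The recent indicator DE-AC estimates λ by fitting $\lambda^{|\tau|}$ to the autocorrelation function, a formula derived for linear, scalar, stationary dynamics. With noise of amplitude σ, the linearization fails in the critical window $|1+\lambda|\lesssim\sigma$. There the error of DE-AC is as large as the window itself, even for long records. Here we introduce a closed-form estimator, the dominant eigenvalue extracted from cubic correlations (DE-CC). We analyse it for an unknown, slowly drifting, nonlinear map of any finite dimension near a supercritical period-doubling, observed through one noisy nonlinear output. With $n$ observations and drift rate ν, its error in the critical window is of order

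$$\sqrt{\sigma/n}+(\sigma\nu)^{1/3}+\sigma^2 .$$

We prove that no estimator improves any of the three terms. When the first term dominates, DE-CC is asymptotically normal, has a data-driven confidence interval, and attains the efficiency bound of an observer who sees the normal form directly. The resolution of the threshold thus improves from σ to the optimal order σ².

**Highlights**

- One scalar time series determines the signed distance to period-doubling inside the nonlinear critical window.
- Hidden modes, coloured noise, measurement noise and an unknown observation function cost no asymptotic efficiency.
- Matching lower bounds give the limits set by record length, drift and identifiability.

**Keywords:** period-doubling bifurcation, early warning signal, dominant eigenvalue, normal form, minimax estimation

## 1. Introduction

Slow changes in external conditions can carry a system across a threshold where its behaviour changes qualitatively [1]. In the heart, a regular rhythm can give way to beat-to-beat alternation, which is associated with dangerous arrhythmias [2,3]. This transition is a period-doubling bifurcation, at which an eigenvalue λ of the beat-to-beat map passes through −1. Fluctuations decay more slowly as the threshold approaches [4,5], so a noisy record carries information about λ.

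Several methods turn this information into a number. Eigenvalues have been estimated from time-series models [6] and by state space reconstruction [7], and the bifurcation point has been extrapolated from the variance [8]. Ma, Zeng, Gao and Duan [9] proposed DE-AC, which fits $ACF(\tau)=\lambda^{|\tau|}$, and reported good performance on model and chick heart data. Their derivation is scalar and linear, and both restrictions matter. Stable modes can mask the critical one [10], and nonlinearity saturates the fluctuations near the threshold [11].

Nonlinear fits address saturation. Growth rates and cubic coefficients have been identified near Hopf bifurcations from Fokker–Planck models [12,13]. Closest to our work, Sanders, Kuehn, Hilder and Bastiaansen [14] regress the observed state on linear and cubic terms and assess the method by simulation. Least squares is biased by measurement noise and hidden variables. Lagged instruments are a classical remedy [15], and lagged or filtered instruments have been developed for nonlinear drift estimation [16–18]. We borrow both the cubic regression and the lagged instruments. To our knowledge, earlier work does not determine how accurately λ can be recovered in the critical window when the map and the observation function are unknown and most of the state is hidden.

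Here we answer this question. We reduce a general noisy map to a cubic recursion with controlled remainders, and derive from it a relation between four correlation functions of the differenced signal. Solving this relation gives DE-CC. Theorem 1 gives its error law, and Theorem 2 shows that it is optimal. Proposition 3 computes the errors of DE-AC, lag-1 autocorrelation and cubic least squares for comparison.

## 2. Methods

### 2.1. Class of systems

We observe $y_0,\dots,y_n$ generated by

$$X_{t+1}=F_t(X_t)+\sigma G_t(X_t)\xi_{t+1},\qquad y_t=H_t(X_t),\qquad X_t\in\mathbb R^d,\ y_t\in\mathbb R. \tag{1}$$

The vectors $\xi_t$ are independent and identically distributed, with mean zero, identity covariance and all moments finite. White measurement noise and autoregressive coloured noise of order σ are included by adding coordinates to $X_t$.

We consider sequences of such systems. The dimensions, the bounds on the moments of ξ, and two constants $K\ge4$ and $\rho<1$ stay fixed along the sequence.

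**(A1) Smoothness and drift.** $F_t$ has a fixed point $X_t^*$. On the unit ball, the functions $F_t(X_t^*+\cdot)$, $G_t(X_t^*+\cdot)$ and $H_t(X_t^*+\cdot)$ have $C^5$ norm at most $K$. Each changes by at most ν in $C^1$ norm per time step.

**(A2) Supercritical period-doubling.** In coordinates $x=(x^c,x^s)\in\mathbb R\times\mathbb R^{d-1}$,

$$DF_n(X_n^*)=\operatorname{diag}(\lambda,A),\qquad \|A\|\le\rho .$$

The cubic normal form coefficient $c$, defined in Eq. (7), is at least $1/K$. The first row $b$ of $G_n(X_n^*)$ has length 1, and $\partial H_n/\partial x^c(X_n^*)=1$. These last two conditions say that the critical mode is excited and visible, and they fix the units of σ and $y$.

The target is λ, the eigenvalue at the end of the record. Put

$$\delta=1+\lambda,\qquad \varepsilon=\sigma+|\delta|,\qquad r=\sigma/\sqrt\varepsilon,\qquad \Delta=\nu\,(n+1/r).$$

The critical mode has relaxation time of order $1/\varepsilon$ and amplitude of order $r$. The quantity Δ measures the accumulated drift.

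**(A3) Regime.** $\varepsilon\to0$, $\delta\ge-K\sigma$, $n\varepsilon\to\infty$, $n\le\varepsilon^{-K}$ and $\Delta=o(\varepsilon)$.

**(A4) Initial state.** The displacement $x_0=X_0-X_0^*$ is independent of the later noise, with $x_0^c=O_P(r)$ and $x_0^s=O_P(\sigma)$. Lemma 1 shows that the dynamics preserves these sizes.

We call $|\delta|\le K\sigma$ the *critical window*. It extends to both sides of the bifurcation.

### 2.2. Definition of the estimator

Let $a_t=(y_t-y_{t+1})/2$. Choose an even lag $q$ with $q/\log n\to\infty$ and $q=O(\log^2n)$, for example the even integer nearest to $\log n\,\log\log n$. Write $\langle\cdot\rangle$ for the average over $q+1\le t\le n-2$, and define

$$R_{jk}(\tau)=\langle a_{t-q}^{\,j}\,a_{t-q+\tau}^{\,k}\rangle .$$

DE-CC is obtained by solving

$$R_{j1}(q+1)=\hat\lambda\,R_{j1}(q)+\hat c\,R_{j3}(q),\qquad j=1,3. \tag{2}$$

With $\mathcal D=R_{11}(q)R_{33}(q)-R_{13}(q)R_{31}(q)$, the estimate and its variance estimate are

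$$\hat\lambda=\frac{R_{11}(q+1)R_{33}(q)-R_{31}(q+1)R_{13}(q)}{\mathcal D},\qquad
\hat V=\frac{2\,[R_{11}(q)+R_{11}(q+1)]\,R_{33}(q)}{\mathcal D}. \tag{3}$$

Both take $O(n)$ operations and are unchanged by shifting or rescaling $y$. Neither uses $d$, ρ, σ or $c$.

### 2.3. Analytical approximation of the nonlinear dynamics

Let $\mathcal F_t$ be generated by $X_0,\xi_1,\dots,\xi_t$, and let $\mathbb E_t$ denote conditional expectation given $\mathcal F_t$. For random sequences, $O(s)$ means that every $L^p$ norm is at most $C_ps$, uniformly in $t$. The meaning of $o(s)$ is analogous, and $O_P,o_P$ refer to probability. Define two tolerances,

$$\gamma=\sigma\varepsilon+\Delta+1/n,\qquad \eta=\gamma r/\sqrt\varepsilon .$$

We repeatedly use

$$\sigma\le r,\quad r^2\le\sigma\le\varepsilon,\quad \varepsilon r^2=\sigma^2,\quad \sigma^2\le\gamma=o(\varepsilon),\quad \max(\sigma^2,\gamma r)\le\eta=o(\sigma),\quad q\sqrt\varepsilon\to0 .$$

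**Lemma 1.** *After the process is modified on an event of vanishing probability, there are adapted sequences $u_t=O(r)$ and $W_t=O(\sigma)$, and martingale differences $m_t=\sigma\,b\cdot\xi_t+o(\sigma)$, such that*

$$u_{t+1}=\lambda u_t+cu_t^3+m_{t+1}+O(\gamma r), \tag{4}$$

$$\mathbb E_{t-k}W_t=O(\sigma\rho_1^k+\eta)\quad\text{uniformly in }0\le k\le t, \tag{5}$$

$$y_t=H_t(X_t^*)+u_t+\alpha u_t^2+\beta u_t^3+\ell\cdot W_t+O(\eta). \tag{6}$$

*Here $\rho_1=(1+\rho)/2$, and $\alpha,\beta,\ell$ are bounded deterministic coefficients.*

**Proof.** *Step 1: moving frame.* Put $x_t=X_t-X_t^*$ and

$$f(x)=F_n(X_n^*+x)-X_n^*,\quad g(x)=G_n(X_n^*+x),\quad h(x)=H_n(X_n^*+x)-H_n(X_n^*).$$

By (A1), as long as $|x_t|\le1$,

$$x_{t+1}=f(x_t)+\sigma g(x_t)\xi_{t+1}+\pi_{t+1},\qquad |\pi_{t+1}|\le C\Delta(|x_t|+r)(1+|\xi_{t+1}|),$$

and $|y_t-H_t(X_t^*)-h(x_t)|\le C\Delta|x_t|$.

*Step 2: normal form.* We follow the standard construction [19]. Let $\Lambda=\operatorname{diag}(\lambda,A)$, and consider the operator $P\mapsto P\circ\Lambda-\lambda P$ on homogeneous polynomials of degree $j\in\{2,3,4\}$. It preserves the degree $i$ in $x^s$.

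For $i\ge1$, composition with Λ has norm at most $|\lambda|^{j-i}\rho^i$, so the operator has a uniformly bounded inverse when δ is small. For $i=0$ it multiplies by $\lambda^j-\lambda$, which is small only for $j=3$. Solving degree by degree gives a quartic polynomial $U(x)=x^c+O(|x|^2)$, with bounded coefficients and no $(x^c)^3$ term, and a bounded number $c$ such that

$$U(f(x))=\lambda U(x)+cU(x)^3+O(|x|^5). \tag{7}$$

The matrices $\lambda^2I-A$ and $\lambda^3I-A$ also have bounded inverses. We can therefore choose $S(x)=x^s-\phi_2(x^c)^2-\phi_3(x^c)^3$ so that $S(f(x))=O(|x|^4)$ on the curve $S=0$. The pair $(U,S)$ is a local coordinate system, and Taylor expansion in it gives

$$S\circ f=AS+UA_1S+O(Q),\qquad h=U+\alpha U^2+\beta U^3+\ell\cdot(S,US)+O(Q), \tag{8}$$

where $A_1$ is a bounded matrix and $Q=|S|^2+U^2|S|+U^4$.

*Step 3: moments.* Let $r_*=r\varepsilon^{-1/8}$, which tends to zero. Modify the recursion by setting $x_{t+1}=0$ whenever the proposed value $\tilde x_{t+1}$ has norm greater than $r_*$. By conditioning on $x_0$, we may assume $|x_0^c|\le Cr$ and $|x_0^s|\le C\sigma$. Write $U_t=U(x_t)$ and $S_t=S(x_t)$. A reset can only decrease $|U|$ and $|S|$.

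Since $r_*^4\le\sigma$ and $\Delta r_*\le\sigma$, Eq. (8) gives

$$\|S_{t+1}\|_p\le(\rho+Cr_*)\|S_t\|_p+C_p\sigma .$$

Hence $S_t=O(\sigma)$.

Next put $Y_t=U_t/r$ and $\psi(Y)=\lambda Y+cr^2Y^3$. Since $r_*^5\le\varepsilon r$ and $\sigma^2\le\varepsilon r$, Eq. (7) gives $U(\tilde x_{t+1})/r=\psi(Y_t)+m^\circ+e^\circ$, where

$$\mathbb E_tm^\circ=0,\qquad m^\circ=O(\sqrt\varepsilon),\qquad \|e^\circ\|_p\le C_p(\varepsilon+\Delta\|Y_t\|_p).$$

On the range of $Y_t$ we have $|\psi(Y)|=(1-\delta-cr^2Y^2)|Y|$. There is a constant $C_0$ such that $\delta+cr^2Y^2\ge\varepsilon/2$ for $|Y|\ge C_0$. This is immediate if $\delta\ge\sigma$. Otherwise $\varepsilon\le(K+1)\sigma$, so $r^2\ge\varepsilon/(K+1)^2$ and it again follows.

Thus $\psi(Y)^p\le(1-\varepsilon/2)Y^p+C_p\varepsilon$ for even $p$. Expand the $p$-th power of $\psi(Y_t)+m^\circ+e^\circ$ to second order. The term linear in $m^\circ$ has mean zero, and Hölder's and Young's inequalities give

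$$\mathbb EY_{t+1}^p\le\Big(1-\frac\varepsilon2+C_p\Delta\Big)\mathbb EY_t^p+C_p\varepsilon\big[1+(\mathbb EY_t^p)^{1-1/p}\big]\le\Big(1-\frac\varepsilon4\Big)\mathbb EY_t^p+C_p'\varepsilon .$$

Hence $U_t$, $x_t$ and $\tilde x_{t+1}$ are $O(r)$. By Markov's inequality, a reset at a given time has probability at most $C_p\varepsilon^{p/8}$ for every $p$. Because $n\le\varepsilon^{-K}$, no reset occurs with probability tending to one. By Hölder's inequality, resets contribute only $O(r/n)$ to the expansions below.

*Step 4: expansions.* Taylor's formula now gives

$$U_{t+1}=\lambda U_t+cU_t^3+\sigma DU(f(x_t))g(x_t)\xi_{t+1}+\tfrac{\sigma^2}{2}D^2U(0)[g(0)\xi_{t+1},g(0)\xi_{t+1}]+O(\gamma r).$$

Let $k_0\sigma^2$ be the mean of the quadratic noise term. Define $m_{t+1}$ as the sum of the two noise terms minus $k_0\sigma^2$, and set $u_t=U_t-k_0\sigma^2/(1-\lambda)$. This proves (4).

Put $W_t=(S_t,U_tS_t)$. Along the trajectory $Q=O(\sigma^2)$, so (8) and Step 1 prove (6). Together with $U_{t+1}=-U_t+O(\sigma)$, they also give

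$$\mathbb E_tW_{t+1}=\begin{pmatrix}A&A_1\\0&-A\end{pmatrix}W_t+O(\eta).$$

The $k$-th power of this matrix has norm at most $C\rho_1^k$, and iteration proves (5). ∎

### 2.4. Moments of the critical mode

Put $\theta=\delta/\varepsilon$ and $\kappa=c\sigma^2/\varepsilon^2$. Let $\mu_k$ be the $k$-th moment of the probability density proportional to $e^{-\Phi(z)}$, where $\Phi(z)=\theta z^2+\kappa z^4/2$. Define

$$J=\begin{pmatrix}\mu_2&\mu_4\\ \mu_4&\mu_6\end{pmatrix},\qquad V=\varepsilon\,(J^{-1})_{11}=\frac{\varepsilon\,\mu_6}{\mu_2\mu_6-\mu_4^2}. \tag{9}$$

Integration by parts gives

$$J\binom{2\theta}{2\kappa}=\binom{1}{3\mu_2}. \tag{10}$$

The pairs $(\theta,\kappa)$ are bounded, and by (A3) every limit point has $\kappa>0$ or $\theta=1$. Hence $J$ and $J^{-1}$ are bounded, and $V\asymp\varepsilon$. In proving limit statements we may pass to a subsequence along which $(\theta,\kappa)$ converges.

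**Lemma 2.** *For every even $k$, $\langle(u_t/r)^k\rangle=\mu_k+o_P(1)$.*

**Proof.** Let $z_t=(-1)^tu_t/r$. By (4),

$$z_{t+1}-z_t=-\varepsilon(\theta z_t+\kappa z_t^3)+(-1)^{t+1}m_{t+1}/r+o(\varepsilon),$$

and $\mathbb E_t(m_{t+1}/r)^2=\varepsilon+o(\varepsilon)$. Put $\mathcal L\varphi=\tfrac12(\varphi''-\Phi'\varphi')$. For smooth, compactly supported φ, the increment $\varphi(z_{t+1})-\varphi(z_t)$ equals $\varepsilon\mathcal L\varphi(z_t)+o(\varepsilon)$ plus a martingale difference of size $O(\sqrt\varepsilon)$. Summing and dividing by $n\varepsilon\to\infty$ gives $\langle\mathcal L\varphi(z_t)\rangle=o_P(1)$.

The empirical measures of $z_t$ are tight by Lemma 1. Any limit $\varpi$ therefore satisfies $(\varpi'+\Phi'\varpi)'=0$ in the sense of distributions, almost surely. The solutions are $e^{-\Phi}(C_1+C_2\int_0^ze^{\Phi})$, and positivity forces $C_2=0$. So the limit is the stated density. Lemma 1 supplies the uniform integrability needed for convergence of moments. ∎

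### 2.5. Removal of the fast fluctuations

Call a sequence $w_t$ *fast with bounds $(s,s')$* if it is $\mathcal F_{t+1}$-measurable, $w_t=O(s)$, and

$$\mathbb E_{t-k}w_t=O(s\rho_1^k+s')\qquad\text{for }0\le k\le\min(t,q).$$

**Lemma 3.** *If $w_t$ is fast with bounds $(s,s')$, and $B_t=O(1)$ is $\mathcal F_{t-q+1}$-measurable, then $\langle B_tw_t\rangle=O_P(s\sqrt{q/n}+s')$.*

**Proof.** The variables $B_t(w_t-\mathbb E_{t-q+1}w_t)$ are $O(s)$ and are orthogonal at distances of at least $q$. Their average therefore has $L^2$ norm $O(s\sqrt{q/n})$. The remaining terms are $O(s\rho_1^{q-1}+s')$, and $\rho_1^{q-1}\le n^{-1/2}$ for large $n$. ∎

The next lemma is the key step. The hidden modes disturb $a_t$ at order σ, which is much larger than the signal $\delta u_t$. However, their leading contribution to the regression residual is a sum of two consecutive terms, and such a sum nearly cancels against an alternating instrument.

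**Lemma 4.** *We have $a_t=u_t+O(\sigma)$, and the residual $e_t=a_{t+1}-\lambda a_t-ca_t^3$ satisfies*

$$e_t=M_{t+1}+(w_{t+1}+w_t)-\tilde w_t+O(\gamma r). \tag{11}$$

*Here $M_t=\sigma\,b\cdot\xi_t+o(\sigma)$ are martingale differences, $w_t$ is fast with bounds $(\sigma,\eta)$, and $\tilde w_t$ is fast with bounds $(\varepsilon\sigma,\gamma r)$.*

**Proof.** By (4), $u_{t+1}+u_t$ is $O(\sigma)$ and has conditional mean $O(\varepsilon r)$. Expanding squares and cubes gives

$$\begin{aligned}
u_{t+1}^2-u_t^2&=O(\sigma r), &\qquad \mathbb E_t(u_{t+1}^2-u_t^2)&=O(\sigma^2),\\
u_{t+1}^3+u_t^3&=O(\sigma r^2), & \mathbb E_t(u_{t+1}^3+u_t^3)&=O(\sigma^2r).
\end{aligned} \tag{12}$$

Let $P(u)=(1-\delta/2)u+(\beta-c/2)u^3$ and define $w_t=a_t-P(u_t)$. The baseline $H_t(X_t^*)$ changes by at most $\nu\le\eta$ per step. Hence (4) and (6) give

$$2w_t=-m_{t+1}-\alpha(u_{t+1}^2-u_t^2)-\beta(u_{t+1}^3+u_t^3)+\ell\cdot(W_t-W_{t+1})+O(\eta).$$

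By (5) and (12), $w_t$ is fast with bounds $(\sigma,\eta)$. In particular, $a_t=u_t+O(\sigma)$.

Since $P(u_t)=u_t+O(\varepsilon r)$ and $\varepsilon r^3=\sigma^2r$,

$$a_t^3=u_t^3+3u_t^2w_t+O(\sigma^2r).$$

By (4) and (12),

$$P(u_{t+1})-\lambda P(u_t)=cu_t^3+M_{t+1}+O(\gamma r),$$

where $M_{t+1}=(1-\delta/2)m_{t+1}+(\beta-c/2)(u_{t+1}^3-\mathbb E_tu_{t+1}^3)$. These two identities prove (11) with

$$\tilde w_t=(\delta+3cu_t^2)\,w_t=O(\varepsilon\sigma).$$

It remains to bound the conditional means of $\tilde w_t$. The term $\delta w_t$ satisfies the claimed bound because $\varepsilon\eta\le\gamma r$. For the other term, telescoping gives

$$\begin{aligned}
\mathbb E_{t-k}(u_t^2w_t)&=u_{t-k}^2\,\mathbb E_{t-k}w_t+\sum_{j=0}^{k-1}\mathbb E_{t-k}\big[(u_{t-j}^2-u_{t-j-1}^2)\,\mathbb E_{t-j}w_t\big]\\
&=O\big(r^2(\sigma\rho_1^k+\eta)+\sigma r(\sigma+q\eta)\big).
\end{aligned}$$

This is $O(\varepsilon\sigma\rho_1^k+\gamma r)$, because $\sigma rq\eta=qr^2\gamma r$ and $qr^2\to0$. ∎

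## 3. Results

### 3.1. Accuracy of DE-CC

**Theorem 1.** *Under (A1)–(A4),*

$$\hat\lambda-\lambda=\sqrt{V/n}\;\mathcal N_n+O_P(\sigma\varepsilon+\Delta), \tag{13}$$

*where $\mathcal N_n$ converges in distribution to $N(0,1)$. Moreover, $\hat V/V\to1$ in probability. In particular:*

1. *$\hat\lambda-\lambda=o_P(\sigma+|1+\lambda|)$.*
2. *If $\sigma\varepsilon+\Delta=o(\sqrt{\varepsilon/n})$, then $(\hat\lambda-\lambda)/\sqrt{\hat V/n}$ converges in distribution to $N(0,1)$.*

**Proof.** Put

$$Z_t=\big(a_{t-q}/r,\ a_{t-q}^3/r^3\big)^{\mathsf T},\qquad Z_t^\circ=\big(u_t/r,\ u_t^3/r^3\big)^{\mathsf T}.$$

The vector $Z_t$ is $\mathcal F_{t-q+1}$-measurable. Because $q$ is even, $a_{t-q}=u_t+O(q\sigma)$. Also $a_t+a_{t-1}=O(\sigma)$, and both components of $Z_t$ are odd functions of $a_{t-q}$. Since $\sigma/r=\sqrt\varepsilon$, we obtain

$$Z_t=Z_t^\circ+o(1),\qquad Z_t+Z_{t-1}=O(\sqrt\varepsilon). \tag{14}$$

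Equation (2) can be written as

$$J_n\binom{\hat\lambda-\lambda}{r^2(\hat c-c)}=\frac{\langle Z_te_t\rangle}{r},\qquad J_n=\big\langle Z_t\,(a_t/r,\ a_t^3/r^3)\big\rangle. \tag{15}$$

By (14) and Lemma 2, $J_n=J+o_P(1)$. We now insert the terms of (11) into $\langle Z_te_t\rangle$.

Orthogonality of martingale differences gives

$$\langle Z_tM_{t+1}\rangle=\sigma\langle Z_t^\circ\,b\cdot\xi_{t+1}\rangle+o_P(\sigma/\sqrt n).$$

The conditional covariance of $\sqrt n\,\langle Z_t^\circ\,b\cdot\xi_{t+1}\rangle$ is $J+o_P(1)$ by Lemma 2, and bounded fourth moments give the Lindeberg condition. By the martingale central limit theorem [20], this vector is asymptotically $N(0,J)$.

Summation by parts, (14) and Lemma 3 give

$$\langle Z_t(w_{t+1}+w_t)\rangle=\langle(Z_t+Z_{t-1})w_t\rangle+O(\sigma/n)=O_P\big(\sigma\sqrt{q\varepsilon/n}+\gamma r\big).$$

Lemma 3 also gives $\langle Z_t\tilde w_t\rangle=O_P(\varepsilon\sigma\sqrt{q/n}+\gamma r)$. As $q\varepsilon\to0$, we conclude that

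$$\frac{\langle Z_te_t\rangle}{r}=\sqrt\varepsilon\,\langle Z_t^\circ\,b\cdot\xi_{t+1}\rangle+o_P(\sqrt{\varepsilon/n})+O_P(\gamma).$$

The part $1/n$ of γ is $o(\sqrt{\varepsilon/n})$. Solving (15) now proves (13).

The same calculation shows that $\hat\lambda-\lambda$ and $r^2(\hat c-c)$ are both $o_P(\varepsilon)$. By the first equation of (2) and by (10),

$$R_{11}(q)+R_{11}(q+1)=(1+\hat\lambda)R_{11}(q)+\hat cR_{13}(q)=\sigma^2\big(\theta\mu_2+\kappa\mu_4+o_P(1)\big)=\sigma^2\big(\tfrac12+o_P(1)\big).$$

Finally, $R_{33}(q)/\mathcal D=r^{-2}\big((J^{-1})_{11}+o_P(1)\big)$. Hence $\hat V/V\to1$. ∎

Under the condition in item 2, $\hat\lambda\pm1.96\sqrt{\hat V/n}$ is an asymptotic 95% confidence interval on either side of the threshold.

### 3.2. Limits for all early warning signals

The first two lower bounds use the directly observed normal form

$$x_{t+1}=\lambda x_t+cx_t^3+\sigma\xi_{t+1},\qquad x_0=0,\qquad \xi_t\sim N(0,1), \tag{16}$$

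with $c>0$ fixed and σ known. We take $K$ large enough that the systems below satisfy the bounds in (A1) and (A2).

**Theorem 2.** *Let $\sigma\to0$, $n\sigma\to\infty$ and $n\le\varepsilon^{-K}$. Let $\tilde\lambda$ be any estimator based on $y_0,\dots,y_n$.*

*(a) Record length. Suppose that $\delta/\sigma$ converges to a point of $(-K,K)$. For $h\in\mathbb R^2$, consider (16) with parameters*

$$\lambda_h=\lambda+\frac{h_1\sigma}{r\sqrt n},\qquad c_h=c+\frac{h_2\sigma}{r^3\sqrt n}.$$

*For every bounded, continuous, nondecreasing loss $L:[0,\infty)\to[0,\infty)$,*

$$\lim_{B\to\infty}\liminf\ \sup_{|h|\le B}\mathbb E_hL\big(\sqrt{n/V}\,|\tilde\lambda-\lambda_h|\big)\ \ge\ \mathbb EL\big(|N(0,1)|\big).$$

*(b) Drift. Suppose that $0<\nu=o(\sigma^2)$ and $n\ge(\sigma/\nu^2)^{1/3}$. There are a constant $c_1>0$ and two systems in the critical window, with drift rate at most ν, such that for small σ one of them has*

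$$\mathbb P\big(|\tilde\lambda-\lambda|\ge c_1(\sigma\nu)^{1/3}\big)\ge1/6 .$$

*(c) Identifiability. There are two autonomous planar systems in the critical window whose outputs have the same law and whose dominant eigenvalues differ by σ². For every record length, one of them therefore has $\mathbb P(|\tilde\lambda-\lambda|\ge\sigma^2/2)\ge1/2$.*

**Proof.** (a) We have $\lambda_h-\lambda=o(\sigma)$ and $c_h-c=O((n\sigma)^{-1/2})$, so the perturbed systems remain supercritical and in the window. For (16), Lemma 1 holds with $u_t=x_t$. Under $h=0$, the log-likelihood ratio is exactly

$$\frac1{\sqrt n}\sum_{t<n}(h\cdot Z_t^\circ)\,\xi_{t+1}-\frac1{2n}\sum_{t<n}(h\cdot Z_t^\circ)^2 .$$

By Lemma 2 and the central limit theorem used above, this family is locally asymptotically normal with nonsingular information matrix $\lim J$. For such a family, the local asymptotic minimax theorem [21] bounds the limiting maximal risk for estimating $h_1$ from below by the risk of a centred Gaussian error with variance $(\lim J^{-1})_{11}$. Since $\sigma/r=\sqrt\varepsilon$, this is the claim.

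(b) Let system 0 be (16) with $\lambda=-1$, and put $k=\lfloor(\sigma/\nu^2)^{1/3}\rfloor$. System 1 agrees with it until time $n-k$. After that, its linear coefficient increases by $s\nu$ per step, where $0<s\le1$. The final eigenvalues differ by $s\nu k\sim s(\sigma\nu)^{1/3}$.

Under system 0, the likelihood ratio $\mathcal R$ satisfies

$$\log\mathcal R=\sum\chi_t\xi_{t+1}-\tfrac12\sum\chi_t^2,\qquad |\chi_t|\le s\nu k|x_t|/\sigma,$$

with at most $k$ adapted terms $\chi_t$. For the modified process of Lemma 1, $\mathbb Ex_t^2\le C\sigma$, so

$$\mathbb E\sum\chi_t^2\le Cs^2\nu^2k^3/\sigma\le Cs^2 .$$

For a small fixed $s$, Chebyshev's and Markov's inequalities give $\mathbb P_0(\mathcal R\ge1/2)\ge3/4$ for small σ. The two error probabilities of any test between the systems then sum to at least $\mathbb E_0\min(1,\mathcal R)\ge3/8$. Apply this to the test that selects the eigenvalue nearer to $\tilde\lambda$.

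(c) Let $\zeta_t$ be independent fair signs. Consider

$$x_{t+1}=(-1+jv_t^2)\,x_t+j'\sigma^2x_t+cx_t^3+\sigma\xi_{t+1},\qquad v_{t+1}=\sigma\zeta_{t+1},\qquad y_t=x_t,$$

with $(x_0,v_0)=(0,\sigma)$ and $(j,j')=(1,0)$ or $(0,1)$. Because $v_t^2=\sigma^2$ at all times, the two outputs coincide. The dominant eigenvalues at the origin are $-1$ and $-1+\sigma^2$. ∎

**Corollary.** *For systems satisfying (A1)–(A4) in the critical window, the best achievable worst-case order of the error, in probability, is*

$$\sqrt{\sigma/n}+(\sigma\nu)^{1/3}+\sigma^2 . \tag{17}$$

*DE-CC attains it when applied to the last $n'=\min\{n,\lfloor(\sigma/\nu^2)^{1/3}\rfloor\}$ steps. If $n\sigma^3\to0$ and $n^3\nu^2/\sigma\to0$, it also attains the constant in Theorem 2(a).*

**Proof.** In the window $\varepsilon\asymp\sigma$. Assumption (A3) implies $\nu=o(\sigma^2)$, so $n'\sigma\to\infty$. Lemma 1 gives (A4) at time $n-n'$. Theorem 1 then gives an error $O_P(\sqrt{\sigma/n'}+\nu n'+\sigma^2)$, which is of order at most (17). Under the last two conditions, $n'=n$ and the remainder in (13) is negligible.

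Theorem 2 supplies the three lower bounds. When $n<(\sigma/\nu^2)^{1/3}$, part (b) is not needed, because the first term of (17) exceeds the second. ∎

### 3.3. Performance of earlier indicators

We evaluate earlier methods on the normal form (16), observed as $y_t=x_t+\omega\sigma\zeta_t$. Here the $\zeta_t$ are independent standard normal variables and $\omega\ge0$ is fixed.

Let $\widehat{ACF}$ be the usual sample autocorrelation function. Let $\hat\lambda_{AC}$ minimize $\sum_{\tau=1}^T(\widehat{ACF}(\tau)-l^\tau)^2$ over $l$. This is the least-squares form of the DE-AC fit [9], and $T=1$ gives lag-1 autocorrelation. Let $\hat\lambda_{LS}$ be the linear coefficient in the least-squares regression of $y_{t+1}$ on $(y_t,y_t^3)$. This is the analogue for maps of the method in [14].

**Proposition 3.** *Under (A3), for fixed $T$,*

$$1+\hat\lambda_{AC}=\Big(1+\frac{6\omega^2}{2T+1}\Big)\Big(\delta+cr^2\frac{\mu_4}{\mu_2}\Big)+o_P(\varepsilon), \tag{18}$$

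$$1+\hat\lambda_{LS}=(1+2\omega^2)\,\delta+o_P(\varepsilon). \tag{19}$$

*For every choice of $T$, including a data-dependent one, $\hat\lambda_{AC}\ge-1$.*

**Proof.** Averaging $y_t+y_{t+1}$ shows that the sample mean is $O_P(\sigma/\sqrt n+\varepsilon r+r/n)=o_P(\sigma)$. For fixed $\tau\ge1$, the difference $y_{t+\tau}-(-1)^\tau y_t$ equals, up to $o(\sigma)$, a sum of independent noise terms with total variance $(\tau+2\omega^2)\sigma^2$. Lemma 2 therefore gives

$$1-(-1)^\tau\widehat{ACF}(\tau)=\frac{\langle(y_{t+\tau}-(-1)^\tau y_t)^2\rangle}{2\langle y_t^2\rangle}+o_P(\varepsilon)=\frac{\varepsilon(\tau+2\omega^2)}{2\mu_2}+o_P(\varepsilon),$$

where the averages now run over the whole record.

The number $-\hat\lambda_{AC}$ lies between the smallest and the largest of $[(-1)^\tau\widehat{ACF}(\tau)]^{1/\tau}$, so $1+\hat\lambda_{AC}=O_P(\varepsilon)$. Linearizing the normal equation gives

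$$(1+\hat\lambda_{AC})\sum_{\tau\le T}\tau^2=\frac{\varepsilon}{2\mu_2}\sum_{\tau\le T}\tau(\tau+2\omega^2)+o_P(\varepsilon).$$

By (10), $\varepsilon/(2\mu_2)=\delta+cr^2\mu_4/\mu_2$, and (18) follows.

For least squares, the residual at the true parameters is $\sigma\xi_{t+1}+\omega\sigma(\zeta_{t+1}+\zeta_t)+O(\varepsilon\sigma)$. The scaled regressor is

$$Z_t^\circ+\omega\sqrt\varepsilon\,\zeta_t\,(1,\,3x_t^2/r^2)^{\mathsf T}+O(\varepsilon).$$

Their average product, divided by $r$, is $\varepsilon\omega^2(1,3\mu_2)^{\mathsf T}+o_P(\varepsilon)$. The design matrix is $J+o_P(1)$, so (10) gives (19).

Finally, $|\widehat{ACF}(\tau)|\le1$. Replacing any $l<-1$ by $-1$ therefore decreases every term of the DE-AC objective. ∎

The table summarizes the errors in the critical window for a long record ($n\asymp\sigma^{-3}$) without drift.

| Method | Order of the error |
|---|---|
| Lag-1 autocorrelation, or DE-AC with fixed $T$ | σ, even without measurement noise |
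| DE-AC with any $T$ | at least σ at $\delta=-\sigma$ |
| Cubic least squares | σ when $\omega>0$ and $\lvert\delta\rvert\asymp\sigma$ |
| DE-CC | at most σ² |
| Any method, in the worst case over (A1)–(A4) | at least σ² |

The bias in (18) is positive in the window, so DE-AC reports more stability than the system has. At the bifurcation itself, with $\omega=0$ and $g_0=\Gamma(3/4)/\Gamma(1/4)$, Eqs. (9), (10) and (18) give

$$1+\hat\lambda_{AC}\simeq\frac{\sigma\sqrt c}{2\sqrt2\,g_0}\approx1.05\,\sigma\sqrt c,\qquad V=\frac{6\sqrt2\,g_0}{12g_0^2-1}\,\sigma\sqrt c\approx7.73\,\sigma\sqrt c . \tag{20}$$

### 3.4. Application to theoretical models

The constants can be evaluated by hand for two of the models in [9], both with noise amplitude 0.1. The numbers below come from the asymptotic formula (20).

At its bifurcation, the unharvested Ricker map with carrying capacity $\mathsf k$ acts on displacements as

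$$x\mapsto(\mathsf k+x)e^{-2x/\mathsf k}-\mathsf k=-x+\frac{2x^3}{3\mathsf k^2}+O(x^4).$$

For $\mathsf k=10$ we get $c=1/150$ and $\sigma\sqrt c\approx0.008$. The standard error of DE-CC at onset is about $0.25/\sqrt n$.

The Hénon map with parameters $(\mathsf a,\mathsf b)$ bifurcates at $\mathsf a_c=3(1-\mathsf b)^2/4$, where its eigenvalues are $-1$ and $\mathsf b$. To first order, $\delta=-(\mathsf a-\mathsf a_c)/(1-\mathsf b^2)$. The squared half-amplitude of its two-cycle is $(\mathsf a-\mathsf a_c)/\mathsf a^2$. Equating this with $-\delta/c$ gives $c=\mathsf a_c^2/(1-\mathsf b^2)$. The noise on the critical mode is $\sigma=0.1/(1+\mathsf b)$. For $\mathsf b=0.3$ we get $\sigma\sqrt c\approx0.030$, and a standard error of about $0.48/\sqrt n$ from the first coordinate alone.

## 4. Discussion

We have determined how accurately one time series can locate a supercritical period-doubling. Inside the critical window, the autocorrelation measures a relaxation rate that includes the cubic restoring force, and this rate stays positive at the bifurcation. DE-CC separates the linear and cubic contributions, so the value −1 again marks the deterministic threshold. The lower bounds apply to every function of the data, including state space reconstruction [7] and trained neural networks [3].

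Each part of the estimator has a separate role. Differencing suppresses the baseline and the quadratic distortion of the observation. The cubic regressor accounts for saturation. The lag $q$ is long enough for the hidden modes to decorrelate, yet short compared with the critical relaxation time. Together with the cancellation in (14), this explains why partial observation costs no efficiency.

The result has several limitations.

- **It is asymptotic.** We have not tested DE-CC on data and make no claim about its ROC performance on the records in [9]. The 500-step Ricker and Hénon ramps used there cross the critical window too quickly to be in the regime (A3). The gain concerns slowly varying systems observed for many relaxation times.
- **Optimality is proved in the critical window.** For $\delta\gg\sigma$, Theorem 1 still applies and gives $V\sim5\delta$. This is 5/2 times the variance $1-\lambda^2\sim2\delta$ available in an exactly linear scalar model.
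- **The record length must be chosen under drift.** The optimal $n'$ depends on the order of $\sigma/\nu^2$.
- **Some systems are excluded.** We require a gap between the critical and hidden modes, measurement noise no larger in order than the dynamical noise, and a supercritical bifurcation.

Natural next steps are a data-driven choice of $n'$ and a comparison on long cardiac recordings. Extensions to subcritical period-doubling, where escape limits the record, and to the Neimark–Sacker bifurcation are not covered by the present proofs.

## Data availability

No data or simulations were used.
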